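\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\textbullet\ \ #1.}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-Abelian Toda and Somos equations]{Non-Abelian Toda and Somos equations: general solutions, Lax pairs, and the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
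\keywords{Toda equations, Somos sequences, $q$-Painlev\'e equations, quasideterminants, Lax pairs, Laurent phenomenon}

\begin{abstract}
We solve the initial value problem for the infinite non-abelian two-dimensional discrete Toda lattice by quasideterminants whose entries are non-commutative Laurent polynomials. For its reductions, the non-autonomous Somos-$N$ equations, we construct $q$-difference Lax pairs and express the general solution through them. For the $q$-Painlev\'e I and II hierarchies these pairs are $2\times2$. For matrices of any size, the determinant of a Somos term is a ratio of Laurent tau functions, and degrees grow at most quadratically. By contrast, all but finitely many terms of the autonomous sequence fail to be ratios of non-commutative Laurent polynomials, and the order of our quasideterminants is optimal up to a constant factor.
\end{abstract}

\maketitle

\section*{Introduction}

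This paper deals with the non-abelian two-dimensional discrete Toda lattice of Bobrova, Retakh, Rubtsov, and Sharygin \cite{BRRS24} and with their non-commutative version of the scheme
\[
\text{discrete Toda equations}\ \longrightarrow\ \text{Somos-$N$ equations}\ \longrightarrow\ \text{$q$-Painlev\'e hierarchies},
\]
whose commutative prototype is found in \cite{HKW17}, \cite{HI14}. The quasideterminant solutions of \cite{BRRS24} live on a half-space with an open boundary, so they do not survive the reduction to the Somos equations. That paper leaves open the construction of Lax pairs for the non-autonomous Somos equations and the hierarchies, including the commutative ones. It also predicts quasideterminant solutions for these systems and a non-commutative Laurent phenomenon in the autonomous case.

We answer these three questions. The paper has three parts: \textbf{(1)} the general solution of the infinite Toda lattice, \textbf{(2)} Lax pairs and general solutions for all non-autonomous Somos-$N$ equations and both hierarchies, and \textbf{(3)} the Laurent phenomenon. In the last part the answer differs from the prediction: the phenomenon holds for determinants of matrices of every size, but fails in the free non-commutative setting.

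The closest earlier results are the following. The commutative Laurent property is due to Fomin and Zelevinsky \cite{FZ02}. Commutative solutions with general initial data were given by Speyer \cite{Spe07} and, as determinants of path sums, by Di Francesco \cite{DF10}. Quasideterminants of non-commutative path sums appear in the work of Di Francesco and Kedem \cite{DFK10}; see also \cite{Nim06} for solutions obtained by Darboux transformations and \cite{RR10} for the continuous Toda chain. A non-commutative Laurent property does hold for the Kontsevich maps \cite{BR11} and for the $A_1$ $T$-system \cite{DF14}. Lax pairs of the commutative second-order $q$-Painlev\'e I and II equations are known \cite{Mur09}. The idea of turning a lattice variable into the spectral parameter is used in \cite{OKQ13} and, in a non-commutative setting, in \cite{Dol13}. The recent papers \cite{Bob25}, \cite{Bob26a}, \cite{Bob26b} concern other non-commutative systems, namely the $q$-Painlev\'e VI equation with its degenerations and hierarchy, and the additive discrete Painlev\'e I hierarchy. To our knowledge, the three questions above have remained open.

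Section \ref{sec:main} states the results and Section \ref{sec:prel} fixes the setting. The three parts occupy Sections \ref{sec:toda}, \ref{sec:somos}, and \ref{sec:laurent}.

\section{Main results}\label{sec:main}

Throughout, $r$, $s$, $t$ are positive integers with
\[
r<s,\qquad r<t,\qquad N=s+t.
\]
Given an integer $0\le\rho<r$, we define integers $k_i$, $h_i$ for $i\ge0$ by division with remainder:
\begin{equation}\label{eq:ki}
\rho+ri=tk_i+h_i,\qquad 0\le h_i<t .
\end{equation}
Note that $k_0=0$ and $k_i-k_{i-1}\in\{0,1\}$. Solutions take invertible values in an associative algebra $R$.

\subsection{The infinite non-Abelian Toda lattice}
The lattice of \cite{BRRS24} is
\begin{equation}\label{eq:toda}\tag{2ddTL}
\theta_{l+1,m+1,n}=\theta_{l,m,n+1}+\theta_{l+1,m,n}\left(\theta_{l,m,n}^{-1}-\theta_{l+1,m+1,n-1}^{-1}\right)\theta_{l,m+1,n}.
\end{equation}
We consider it on all of $\ZZ^3$. Call $h=\rho+sl+tm+rn$ the \emph{height} of the point $(l,m,n)$. The values of $\theta$ on the layer $S=\{0\le h<N\}$ are Cauchy data. For $j\ge0$, define $\psi^j$ at the points of $S$ with $m\le 0$ as follows. Put $\psi^j_{l,m,n}=0$ if $m+n>j$, and otherwise
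\begin{equation}\label{eq:psirec}
\psi^j_{l,m,n}=
\begin{cases}
\delta_{nj}\,\theta_{l,0,n}, & h<s,\ m=0,\\[1mm]
\psi^j_{l,m+1,n}+\theta_{l,m,n}\theta_{l,m+1,n-1}^{-1}\,\psi^j_{l,m+1,n-1}, & h<s,\ m<0,\\[1mm]
\psi^j_{l-1,m,n+1}+\theta_{l,m,n}\theta_{l-1,m,n}^{-1}\,\psi^j_{l-1,m,n}, & h\ge s.
\end{cases}
\end{equation}

\begin{thm}\label{thm:toda}
The recursion \eqref{eq:psirec} defines non-commutative Laurent polynomials in the Cauchy data, with non-negative integer coefficients. Every solution of \eqref{eq:toda} on $\ZZ^3$ satisfies
\[
\theta_{0,0,n}=\left|\big(\psi^j_{0,-k_i,i}\big)_{0\le i,j\le n}\right|_{nn},\qquad n\ge0 .
\]
\end{thm}

\begin{rem}
A translation of the lattice takes any point of non-negative height to $(0,0,n)$, for suitable $\rho$ and $n\geq0$. The symmetry $\theta_{l,m,n}\mapsto\theta_{-m,-l,-n}^{-1}$ handles negative heights. Thus the theorem gives the solution everywhere.
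\end{rem}

\subsection{Non-Abelian Somos-$N$ equations and $q$-Painlev\'e hierarchies}
Consider the equation
\begin{equation}\label{eq:somos}
y_{M+N}=\alpha_M\,y_{M+r}+y_{M+s}\left(y_M^{-1}-y_{M+N-r}^{-1}\,\alpha_{M-r}\right)y_{M+t},\qquad \alpha_{M+t}=p\,\alpha_M,
\end{equation}
where $\alpha_M\in R$ and $p\ne0$ is a scalar. The non-autonomous Somos-$N$ equation of \cite{BRRS24} is the case $\alpha_M=\alpha q^M$, $p=q^t$, with non-abelian $\alpha$. Their autonomous equation is the case of a constant scalar $\alpha_M$. Put
\[
a_M=y_{M+s}\,y_M^{-1},\qquad b_M=y_M\,y_{M+t-r}^{-1},
\]
and define $s\times s$ matrices, polynomial in a central variable $z$, by
\begin{equation}\label{eq:pair}
\begin{aligned}
\cM_M(z)&=\sum_{i=1}^{s-1}E_{i,i+1}+a_M E_{s,1}+z\,\alpha_{M-t}E_{s,r+1},\\
\cL_M(z)&=z\,\cM_{M+t-1}\cdots\cM_M+\diag(b_M,\dots,b_{M+s-1})\,\cM_{M+t-r-1}\cdots\cM_M .
\end{aligned}
\end{equation}
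Here $E_{i,j}$ are the matrix units, and all factors are evaluated at $z$.

\begin{thm}\label{thm:lax}
Equation \eqref{eq:somos} is equivalent to the compatibility condition
\begin{equation}\label{eq:zc}
\cL_{M+1}(z)\,\cM_M(z)=\cM_M(pz)\,\cL_M(z)
\end{equation}
of the system $\Phi_M(pz)=\cL_M(z)\Phi_M(z)$, $\ \Phi_{M+1}(z)=\cM_M(z)\Phi_M(z)$.
\end{thm}

For $r=1$, $s=2$ this gives a $2\times2$ Lax pair for every member of the $q$PI and $q$PII hierarchies (Subsection \ref{sec:hier}).

The Lax pair also solves the equation. Define $\varphi_h^{(k)}\in R[z]$ for $0\le h<N$ and $k\ge0$ by
\begin{equation}\label{eq:phirec}
\begin{aligned}
\varphi_h^{(0)}&=y_h, && 0\le h<s,\\
\varphi_{h+s}^{(k)}&=p^kz\,\alpha_{h-t}\,\varphi_{h+r}^{(k)}+a_h\,\varphi_h^{(k)}, && 0\le h<t,\\
\varphi_h^{(k+1)}&=p^kz\,\varphi_{h+t}^{(k)}+b_h\,\varphi_{h+t-r}^{(k)}, && 0\le h<s.
\end{aligned}
\end{equation}
Those with $h<s$ are the components of $\cL_0(p^{k-1}z)\cdots\cL_0(pz)\cL_0(z)\,(y_0,\dots,y_{s-1})^T$. For $M=\rho+rn$ with $0\le\rho<r$ and $n\geq0$, define a matrix $\Theta_M$ by
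\begin{equation}\label{eq:Theta}
\Theta_M=(\vartheta_{ij})_{0\le i,j\le n},\qquad
\sum_{j\ge0}\vartheta_{ij}z^j=p^{-k_i(k_i-1)/2}\,z^{\,i-k_i}\,\varphi^{(k_i)}_{h_i}(z).
\end{equation}
Only the initial data occur in \eqref{eq:phirec}. Hence the $\vartheta_{ij}$ are sums of words in $y_0^{\pm1},\dots,y_{N-1}^{\pm1}$, the parameters $\alpha_h$, and $p^{\pm1}$.

\begin{thm}\label{thm:sol}
Every solution $(y_M)_{M\ge0}$ of \eqref{eq:somos} is given by $y_M=|\Theta_M|_{nn}$.
\end{thm}

\subsection{The Laurent phenomenon}
In the commutative case $y_M=x_M/x_{M-r}$, and it is $x_M$ that is a Laurent polynomial (see Subsection \ref{sec:bilinear}). There are two natural ways to extend this statement. The first takes $d\times d$ matrices and the functions
\[
\tau_M=\det y_M\,\det y_{M-r}\cdots\det y_\rho,\qquad M=\rho+rn .
\]

\begin{thm}\label{thm:tau}
Let $d\ge1$, let $y_0,\dots,y_{N-1}$ be generic complex $d\times d$ matrices, and let $\alpha_M=\alpha q^M$.
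\begin{itemize}
\item[\rm(a)] $\tau_M=\det\Theta_M$. In particular, $\tau_M$ is a polynomial with integer coefficients in $q^{\pm1}$ and the entries of $\alpha,y_0^{\pm1},\dots,y_{N-1}^{\pm1}$.
\item[\rm(b)] The entries of $y_M$ are rational functions of degree $O(M^2)$ in the entries of the initial data. Hence the algebraic entropy is zero.
\item[\rm(c)] Suppose that $\alpha=q=1$, or that $(\alpha,q)\in\GL_d\times\CC^\times$ are treated as additional variables. Then the $\tau_M$ with $M\ge N$ are irreducible and pairwise coprime as regular functions on $\GL_d^N$.
\end{itemize}
\end{thm}

The second way asks for $y_M$ itself to be a ratio of elements of the free group algebra
\[
\mathfrak{L}=\CC\langle y_0^{\pm1},\dots,y_{N-1}^{\pm1}\rangle .
\]
The prediction in \cite{BRRS24} is not stated precisely, so we allow any number of factors in any order.

\begin{defn}\label{def:rep}
A \emph{Laurent representation of order $K$} of $y_M$ is an identity of non-commutative rational expressions
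\[
y_M=|X_1|^{\pm1}\,|X_2|^{\pm1}\cdots|X_\nu|^{\pm1},
\]
in which each $|X_i|$ is a quasideterminant of a square matrix $X_i$ over $\mathfrak L$ of order at most $K$.
\end{defn}

For $K=1$ this is a product of Laurent polynomials and their inverses.

\begin{thm}\label{thm:no}
Let $\alpha_M$ be a non-zero complex constant. If $y_M$ has a Laurent representation of order $K$, then
\[
K>\frac{M-2N}{2N^2}.
\]
In particular, for $M\ge2N(N+1)$ the term $y_M$ is not a product of non-commutative Laurent polynomials and their inverses.
\end{thm}

Theorem \ref{thm:sol} gives a representation of order $\lfloor M/r\rfloor+1$, so the least possible order grows linearly in $M$.

\section{Preliminaries}\label{sec:prel}

\subsection{Somos-like sequences}\label{sec:bilinear}
Equation \eqref{eq:somos} can be written as
\[
y_{M+N}-\alpha_My_{M+r}=y_{M+s}\,y_{M+N-r}^{-1}\left(y_{M+N-r}-\alpha_{M-r}\,y_M\right)y_M^{-1}\,y_{M+t}.
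\]
For commuting variables, put $y_M=x_M/x_{M-r}$ and define $\beta_M$ by
\begin{equation}\label{eq:GR}
x_{M+N}\,x_M=\alpha_M\,x_{M+r}\,x_{M+N-r}+\beta_M\,x_{M+s}\,x_{M+t}.
\end{equation}
Then $y_{M+N}-\alpha_My_{M+r}=\beta_Mx_{M+s}x_{M+t}/(x_Mx_{M+N-r})$, and \eqref{eq:somos} says that $\beta_M=\beta_{M-r}$. Thus for $d=1$ the functions $\tau_M$ solve the Gale--Robinson recurrence \eqref{eq:GR}, whose Laurent property is proved in \cite{FZ02}.

\subsection{Non-Abelian setting}
In Sections \ref{sec:toda} and \ref{sec:somos}, $R$ is any associative unital algebra over a field, and scalars are elements of that field. This covers both division rings and matrix algebras. In Section \ref{sec:laurent} the field is $\CC$. A matrix $X$ over $\mathfrak L$ of order $K$ can be evaluated at $Y\in\GL_d^N$, which gives a complex matrix $X(Y)$ of order $Kd$. As usual, an identity of non-commutative rational expressions means that both sides are defined at some tuple of matrices, and that they agree at all tuples, of any size, at which both are defined.

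\subsection{Quasideterminants}
For a square matrix $X$, the quasideterminant \cite{GGRW05} is
\[
|X|_{ij}=x_{ij}-r_i^j\,(X^{ij})^{-1}c_j^i .
\]
Here $X^{ij}$ is $X$ without row $i$ and column $j$, while $r_i^j$ and $c_j^i$ are that row and that column without $x_{ij}$. By permuting rows and columns we may always move $x_{ij}$ to the last diagonal position. For matrix entries we then have
\begin{equation}\label{eq:schur}
\det X=\det X^{ij}\cdot\det|X|_{ij}.
\end{equation}
Both of our solution formulas come from the following Gauss factorization.

\begin{lem}\label{lem:LU}
Let $f_{i,k}$, where $i\ge0$ and $0\le k\le k_i$, be rows over $R$ with entries indexed by $j\ge0$. Suppose that
\begin{itemize}
\item[\rm(a)] $f_{i,k+1}-f_{i,k}\in R\,f_{i-1,k}$ whenever $k<k_i$;
\item[\rm(b)] the matrix with rows $f_{i,0}$ is upper triangular, with invertible diagonal entries $\delta_i$.
\end{itemize}
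Let $X$ consist of the entries $0\le j\le n$ of the rows $f_{i,k_i}$, $0\le i\le n$. Then $|X|_{nn}=\delta_n$. For matrix entries, $\det X=\det\delta_0\cdots\det\delta_n$.
\end{lem}

\begin{proof}
If $k<k_i$, then $i\ge1$ and $k\le k_{i-1}$, so (a) makes sense. By induction on $k$, the row $f_{i,k}-f_{i,0}$ is a left linear combination of the $f_{i',0}$ with $i'<i$. Hence $X=LU$, where $L$ is lower unitriangular and $U$ is the truncation of the matrix in (b). It follows that $X$ and $X^{nn}$ are invertible and that $|X|_{nn}^{-1}=(X^{-1})_{nn}=\delta_n^{-1}$. The formula for $\det X$ follows from the same factorization.
\end{proof}

\section{The infinite non-Abelian Toda lattice}\label{sec:toda}

Let the subscripts $(1)$, $(2)$, $(3)$ denote the shifts of $(l,m,n)$ by $(1,0,0)$, $(0,-1,1)$, $(0,0,1)$. Equation \eqref{eq:toda}, taken at $(l,m-1,n+1)$, reads
\begin{equation}\label{eq:toda2}
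\theta_{(13)}-\theta_{(23)}=\theta_{(12)}\big(\theta_{(2)}^{-1}-\theta_{(1)}^{-1}\big)\,\theta_{(3)},
\end{equation}
and the scalar linear problem of \cite{BRRS24} is
\begin{equation}\label{eq:lin}
\psi_{(i)}=\psi_{(3)}+\theta_{(i)}\theta^{-1}\psi,\qquad i=1,2 .
\end{equation}
The shifts $(1)$ and $(2)$ generate the translations of each plane $\Pi_c=\{m+n=c\}$. The shift $(3)$ maps $\Pi_c$ to $\Pi_{c+1}$.

\begin{prop}\label{prop:wave}
Let $\theta$ solve \eqref{eq:toda} on $\ZZ^3$ and let $j\in\ZZ$. Then \eqref{eq:lin} has a solution that vanishes on $\Pi_c$ for $c>j$, equals $\theta$ on $\Pi_j$, and vanishes at one prescribed point of each $\Pi_c$ with $c<j$.
\end{prop}

\begin{proof}
The given values satisfy \eqref{eq:lin} at all points of the planes $\Pi_c$ with $c\ge j$. We continue by downward induction on $c$. Suppose that \eqref{eq:lin} holds at the points of $\Pi_{c+1}$, and look for $\psi$ on $\Pi_c$ in the form $\psi=\theta f$. Then \eqref{eq:lin} becomes
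\[
f_{(i)}-f=\theta_{(i)}^{-1}\psi_{(3)},\qquad i=1,2 .
\]
This system on $\Pi_c\cong\ZZ^2$ has a solution with a prescribed value at one point provided that
\[
\theta_{(1)}^{-1}\psi_{(3)}+\theta_{(12)}^{-1}\psi_{(13)}=\theta_{(2)}^{-1}\psi_{(3)}+\theta_{(12)}^{-1}\psi_{(23)}.
\]
Subtracting the two equations \eqref{eq:lin} on $\Pi_{c+1}$ and using \eqref{eq:toda2}, we obtain
\[
\psi_{(13)}-\psi_{(23)}=\big(\theta_{(13)}-\theta_{(23)}\big)\theta_{(3)}^{-1}\psi_{(3)}=\theta_{(12)}\big(\theta_{(2)}^{-1}-\theta_{(1)}^{-1}\big)\psi_{(3)},
\]
which is the required condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toda}]
We first check that the recursion is well defined and then apply Lemma \ref{lem:LU}.

\step{The recursion}
The second line of \eqref{eq:psirec} refers to points of heights $h+t$ and $h+t-r$, and the third to points of heights $h-s+r$ and $h-s$. All these points lie in $S$ and have $m\le0$. Each step lowers $l-m$ by one. Since
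\[
h=\rho+s(l-m)+(N-r)m+r(m+n),
\]
we have $s(l-m)\ge-\rho-rj$ whenever $h\ge0$, $m\le0$, and $m+n\le j$. Hence the recursion terminates, and its result is a sum of Laurent monomials.

\step{The factorization}
Each plane $\Pi_c$ contains exactly one point with $m=0$ and $0\le h<s$. Take these as the prescribed points in Proposition \ref{prop:wave}. The resulting solution satisfies the first line of \eqref{eq:psirec}, and the other two lines are instances of \eqref{eq:lin}. It therefore extends $\psi^j$ to $\ZZ^3$. Put $f_{i,k}=(\psi^j_{0,-k,i})_{j\ge0}$. The second equation \eqref{eq:lin} gives
\[
f_{i,k+1}=f_{i,k}+\theta_{0,-k-1,i}\,\theta_{0,-k,i-1}^{-1}\,f_{i-1,k}.
\]
Moreover, $\psi^j_{0,0,i}=0$ for $j<i$ and $\psi^i_{0,0,i}=\theta_{0,0,i}$. Lemma \ref{lem:LU} completes the proof.
\end{proof}

\section{Somos-like sequences and $q$-Painlev\'e equations}\label{sec:somos}

\subsection{Lax pairs}
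The definitions of $a_M$ and $b_M$ give the identity
\begin{equation}\label{eq:ab}
b_{M+s}\,a_{M+t-r}=y_{M+s}\,y_{M+t-r}^{-1}=a_M\,b_M .
\end{equation}
After multiplication by $y_{M+t}^{-1}$ on the right, equation \eqref{eq:somos} becomes $\Delta_M=0$, where
\[
\Delta_M=a_{M+t}-a_M+b_{M+s}\,\alpha_{M-r}-\alpha_M\,b_{M+r}.
\]

\begin{lem}\label{lem:lax}
Let $\alpha_M$ and invertible $y_M$ be arbitrary. Suppose that
\begin{equation}\label{eq:scal}
\varphi_{M+s}=z\,\alpha_{M-t}\,\varphi_{M+r}+a_M\,\varphi_M,\qquad
\tilde\varphi_M=z\,\varphi_{M+t}+b_M\,\varphi_{M+t-r}.
\end{equation}
Then
\[
\tilde\varphi_{M+s}-z\,\alpha_M\,\tilde\varphi_{M+r}-a_M\,\tilde\varphi_M=z\,\Delta_M\,\varphi_{M+t}.
\]
\end{lem}

\begin{proof}
The three terms are
\begin{align*}
\tilde\varphi_{M+s}&=z^2\alpha_M\varphi_{M+t+r}+z\,(a_{M+t}+b_{M+s}\alpha_{M-r})\,\varphi_{M+t}+b_{M+s}a_{M+t-r}\,\varphi_{M+t-r},\\
z\alpha_M\tilde\varphi_{M+r}&=z^2\alpha_M\varphi_{M+t+r}+z\,\alpha_Mb_{M+r}\,\varphi_{M+t},\\
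a_M\tilde\varphi_M&=z\,a_M\,\varphi_{M+t}+a_Mb_M\,\varphi_{M+t-r}.
\end{align*}
Subtract the last two lines from the first and use \eqref{eq:ab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lax}]
Put $\Phi_M=(\varphi_M,\dots,\varphi_{M+s-1})^T$ and define $\tilde\Phi_M$ in the same way. Relations \eqref{eq:scal} say that $\Phi_{M+1}=\cM_M(z)\Phi_M$ and $\tilde\Phi_M=\cL_M(z)\Phi_M$. The first $s-1$ components of $\tilde\Phi_{M+1}-\cM_M(pz)\tilde\Phi_M$ vanish identically. Since $p\alpha_{M-t}=\alpha_M$, the last one is given by Lemma \ref{lem:lax}. For a fixed $M$ the vector $\Phi_M$ is arbitrary, so
\[
\cL_{M+1}(z)\cM_M(z)-\cM_M(pz)\cL_M(z)=z\,\Delta_M\,E_{s,1}\,\cM_{M+t-1}(z)\cdots\cM_M(z).
\]
Each $\cM_M$ is invertible over $R[z]$, because $a_M$ is invertible. Hence \eqref{eq:zc} holds if and only if $\Delta_M=0$.
\end{proof}

\begin{rem}
For $\alpha_M=\alpha q^M$ with invertible $\alpha$, this pair is a reduction of \eqref{eq:lin}. Put
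\[
M=sl+tm+rn,\qquad z=q^{t(1-m)},\qquad G=\alpha^{-l}\,q^{\frac12\left(rn(n-1)-sl(l-1)-tm(m-1)\right)}.
\]
The substitution $\theta_{l,m,n}=G\,y_M$, $\psi_{l,m,n}=G\,\varphi_M(z)$ turns \eqref{eq:toda} into \eqref{eq:somos}, and \eqref{eq:lin} into \eqref{eq:scal} with $\tilde\varphi_M(z)=\varphi_M(pz)$.
\end{rem}

\subsection{$q$-Painlev\'e hierarchies}\label{sec:hier}
Let $r=1$, $s=2$, and $\alpha_M=\alpha q^M$, so that $p=q^{N-2}$. The pair \eqref{eq:pair} becomes
\begin{equation}\label{eq:pair2}
\cM_M=\begin{pmatrix}0&1\\ a_M&z\alpha_{M-N+2}\end{pmatrix},\qquad
\cL_M=\begin{pmatrix}b_M&z\\ z\,a_{M+N-3}&b_{M+1}+z^2\alpha_{M-1}\end{pmatrix}\cM_{M+N-4}\cdots\cM_M .
\end{equation}
The hierarchies are defined in \cite{BRRS24} by the two substitutions below. We write out the resulting equations $\Delta_M=0$, since the general formulas there contain misprints.

For even $N$, put $u_M=y_{M+3}\,y_{M+2}^{-1}$. Then
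\[
a_M=u_{M-1}u_{M-2},\qquad b_M=u_{M-2}^{-1}u_{M-1}^{-1}\cdots u_{M+N-6}^{-1},
\]
\begin{equation}\label{eq:qPI}\tag{$q$PI}
u_{M+N-3}\,u_{M+N-4}-u_{M-1}\,u_{M-2}=\alpha_M\,u_{M-1}^{-1}\cdots u_{M+N-5}^{-1}-u_M^{-1}\cdots u_{M+N-4}^{-1}\,\alpha_{M-1}.
\end{equation}
For odd $N$, put $u_M=y_{M+4}\,y_{M+2}^{-1}$. Then, with indices in the products increasing by two,
\[
a_M=u_{M-2},\qquad b_M=u_{M-2}^{-1}u_{M}^{-1}\cdots u_{M+N-7}^{-1},
\]
\begin{equation}\label{eq:qPII}\tag{$q$PII}
u_{M+N-4}-u_{M-2}=\alpha_M\,u_{M-1}^{-1}\cdots u_{M+N-6}^{-1}-u_M^{-1}\cdots u_{M+N-5}^{-1}\,\alpha_{M-1}.
\end{equation}
Every invertible sequence $u_M$ arises from some sequence $y_M$. Theorems \ref{thm:lax} and \ref{thm:sol} therefore give the following.

\begin{prop}
Each of the equations \eqref{eq:qPI}, \eqref{eq:qPII} is equivalent to \eqref{eq:zc} for the pair \eqref{eq:pair2}, which involves only $u$, $\alpha$, $q$, and $z$. Its general solution is a ratio of two quasideterminants of the matrices \eqref{eq:Theta}.
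\end{prop}

\begin{exmp}
For $N=4$, the equation $u_{M+1}u_M-u_{M-1}u_{M-2}=\alpha_Mu_{M-1}^{-1}-u_M^{-1}\alpha_{M-1}$ has the following pair, with $p=q^2$:
\[
\cM_M=\begin{pmatrix}0&1\\ u_{M-1}u_{M-2}&z\alpha_{M-2}\end{pmatrix},\qquad
\cL_M=\begin{pmatrix}u_{M-2}^{-1}&z\\ z\,u_Mu_{M-1}&u_{M-1}^{-1}+z^2\alpha_{M-1}\end{pmatrix}\cM_M .
\]
For $N=5$, the equation $u_{M+1}-u_{M-2}=\alpha_Mu_{M-1}^{-1}-u_M^{-1}\alpha_{M-1}$ has the following pair, with $p=q^3$:
\[
\cM_M=\begin{pmatrix}0&1\\ u_{M-2}&z\alpha_{M-3}\end{pmatrix},\qquad
\cL_M=\begin{pmatrix}u_{M-2}^{-1}&z\\ z\,u_M&u_{M-1}^{-1}+z^2\alpha_{M-1}\end{pmatrix}\cM_{M+1}\cM_M .
\]
\end{exmp}

\begin{rem}
The commutative hierarchies of Hone and Inoue \cite{HI14} have additional periodic parameters. They come from the recurrence
\[
x_{M+N}x_M=Z_M\,(x_{M+N-1}x_{M+1}+x_{M+N-2}x_{M+2}),\qquad Z_{M+N-2}Z_M=Z_{M+N-3}Z_{M+1}.
\]
Rescale $x_M$ by a solution of $G_{M+N}G_M=Z_MG_{M+2}G_{M+N-2}$. This gives \eqref{eq:GR} with $\beta_M=1$ and $\alpha_M=G_{M+1}G_{M+N-1}/(G_{M+2}G_{M+N-2})$. The condition on $Z_M$ says that $p_M=\alpha_{M+t}/\alpha_M$ has period two. Choose $p$ with $p^2=p_0p_1$ and a $2$-periodic sequence $\varepsilon_M\neq0$ with $p\,\varepsilon_{M+1}=p_{M-t}\,\varepsilon_M$. By Lemma \ref{lem:lax}, Theorem \ref{thm:lax} then holds with $\cL_M$ replaced by $\diag(\varepsilon_M,\varepsilon_{M+1})\,\cL_M$. So these hierarchies are covered too.
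\end{rem}

\subsection{Quasideterminant solutions}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Extend the values $\varphi^{(0)}_h=y_h$, $0\le h<s$, to all $h\ge0$ by the second line of \eqref{eq:phirec}. Then define $\varphi^{(k+1)}_h$ for all $h\ge0$ by the third line. Since $\Delta_h=0$, Lemma \ref{lem:lax} with $z$ replaced by $p^kz$ shows inductively that the second line holds for all $h,k\ge0$. These polynomials therefore extend the ones defined by \eqref{eq:phirec}.

Identify a polynomial with its row of coefficients and put
\[
f_{i,k}=p^{-k(k-1)/2}\,z^{\,i-k}\,\varphi^{(k)}_{\rho+ri-tk},\qquad 0\le k\le k_i .
\]
For $k<k_i$, the third line of \eqref{eq:phirec} with $h=\rho+ri-t(k+1)\ge0$ gives
\[
f_{i,k+1}=f_{i,k}+p^{-k}\,b_h\,f_{i-1,k}.
\]
Setting $z=0$ in the second line shows that $\varphi_h^{(0)}(0)=y_h$ for all $h\ge0$. Thus $f_{i,0}=y_{\rho+ri}\,z^i+O(z^{i+1})$, and Lemma \ref{lem:LU} applies with $\delta_i=y_{\rho+ri}$.
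\end{proof}

\begin{exmp}
Let $r=1$, $s=t=2$, and $M=4$. Subtract $p^{-1}y_0y_1^{-1}$ times row $3$ from row $4$ of $\Theta_4$. Rows $0$ and $1$ contain only their diagonal entries, so they can be deleted together with the corresponding columns. We obtain
\[
y_4=\begin{vmatrix}
y_2&\alpha_{-2}y_1&0\\
y_1&y_3+y_1y_2^{-1}\alpha_{-2}y_1&\alpha_{-1}y_2\\
0&y_2&\boxed{\alpha_0y_1+y_2y_0^{-1}y_2}
\end{vmatrix}
=\alpha_0y_1+y_2\left(y_0^{-1}-y_3^{-1}\alpha_{-1}\right)y_2 .
\]
\end{exmp}

\section{The Laurent phenomenon}\label{sec:laurent}

We first prove Theorem \ref{thm:tau}. Its irreducibility statement is then combined with two further facts to prove Theorem \ref{thm:no}. At one fixed tuple of matrices, the kernel of $\Theta_M$ grows linearly with $M$ (Subsection \ref{sec:kernel}). Such a kernel is inherited by one of the matrices in any Laurent representation (Subsection \ref{sec:pencil}).

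\subsection{Matrix tau functions}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
For fixed invertible $y_{M+1},\dots,y_{M+N-1}$, equation \eqref{eq:somos} is an affine bijection between $y_M^{-1}\in\Mat_d$ and $y_{M+N}\in\Mat_d$. Each step of the recurrence is therefore birational, and all $y_M$ are invertible over the field of rational functions of the initial data.

\step{Parts (a) and (b)}
Part (a) is the determinant formula of Lemma \ref{lem:LU}, applied as in the proof of Theorem \ref{thm:sol}. Each $\varphi_h^{(k)}$ is reached in at most $N(k+1)$ steps of \eqref{eq:phirec}, so the words in $\Theta_M$ have length $O(M)$. The scalar entries of $\Theta_M$ can thus be written over a common denominator, with all degrees $O(M)$. By \eqref{eq:schur}, each entry of $y_M$ is a ratio of two minors of $\Theta_M$. Their orders are $O(M)$, which proves (b).

\step{Test points}
Put $\kappa=st/\big((s-r)(t-r)\big)$. For any $\mu$, the sequence $x_M=M-\mu$ satisfies \eqref{eq:GR} with $\alpha_M=\kappa$ and $\beta_M=1-\kappa$. Choose $\gamma$ with $\gamma^{N-r}\kappa=1$. For $\mu\notin\ZZ$, the scalar matrices
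\[
y_M=\gamma^M\,\frac{M-\mu}{M-r-\mu}\,I
\]
solve \eqref{eq:somos} with $\alpha=q=1$. For this solution, $\tau_M$ is a power of $\gamma$ times $\big((M-\mu)/(\rho-r-\mu)\big)^d$. Let $\mu$ tend to an integer $M_0\ge N$. The initial data tend to a point of $\GL_d^N$, and each $\tau_M$ is regular there by (a). Hence
\begin{equation}\label{eq:test}
\text{for each $M_0\ge N$ there is a point at which $\tau_{M_0}=0$ and $\tau_M\ne0$ for all $M\ne M_0$.}
\end{equation}
In particular, the $\tau_M$ with $M\geq N$ are not units, and none of them divides another.

\step{Part (c)}
We use an induction of the type introduced in \cite{KMMT14}. Let $\cO$ and $\cO'$ be the rings of regular functions on $\GL_d^N$ in the coordinates $y_0,\dots,y_{N-1}$ and $y_1,\dots,y_N$, respectively. Let $\mathcal A$ be the ring of regular functions on $\GL_d^{N-1}\times\Mat_d$ in the coordinates $y_1,\dots,y_{N-1}$ and $y_N$; the last of these may be replaced by $y_0^{-1}$. If $\alpha$ and $q$ are variables, adjoin them to all three rings. These rings are factorial. With $f=\det y_N$ and $g=\det y_0^{-1}$, we have
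\[
\cO=\mathcal A[1/g],\qquad \cO'=\mathcal A[1/f],\qquad \cO[1/f]=\cO'[1/g].
\]
The generic determinant $f$ is prime in $\mathcal A$, and $\tau_N$ equals $f$ up to a unit of $\cO$. Since $\tau_N$ is not a unit, it is prime in $\cO$.

Let $M>N$. Up to a unit of $\cO$, the function $\tau_M$ is the function $\tau_{M-1}$ of the shifted sequence $y_1,y_2,\dots$, whose parameters are $(q\alpha,q)$. By induction the latter is prime in $\cO'$. So $\tau_M$ is a prime or a unit in $\cO[1/f]$. In $\cO$ it is therefore a power of $\tau_N$ times a prime or a unit. By \eqref{eq:test}, it is not a unit and is not divisible by $\tau_N$, so it is prime. Coprimality also follows from \eqref{eq:test}.
\end{proof}

\subsection{Initial data with large kernels}\label{sec:kernel}
From now on $\alpha_M=1$ and $p=1$. The scaling $y_M\mapsto\gamma^My_M$ reduces any non-zero constant $\alpha_M$ to this case. Then $\Theta_M$ is a matrix over $\mathfrak L$. It can be evaluated at every point of $\GL_d^N$, even if the recurrence started at that point breaks down.

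\begin{prop}\label{prop:kernel}
For $d=2N^2$ there exists $Y\in\GL_d^N$ such that $\dim\ker\Theta_M(Y)>M-2N$ for all $M\ge0$.
\end{prop}

\begin{proof}
We build the initial data from a polynomial solution of the linear problem. Let $\xi$ be a scalar variable and $c=1+\xi^{N-r}$. Since $N-r>t$, we have $c\equiv1\pmod{\xi^t}$. For $0\le h<N$, put
\[
(h',c_h)=\begin{cases}(h+t-r,\ 1),&h<s,\\ (h-s,\ c),&h\ge s.\end{cases}
\]
The indices $h$, $h'$, $h'+r$ are distinct and lie in $[0,N)$.

\step{The initial data}
Let $\mathcal P_h$ be the space of polynomials in $\xi$ of degree at most $2N-h$. The \emph{top coefficients} of an element of $\mathcal P_h$ are those of $\xi^{2N-h-e}$, $0\le e<t-r$. Choose vector polynomials $\chi_h,g_h\in\CC^d\otimes\mathcal P_h$, $0\le h<N$, whose coefficients are standard basis vectors, subject to the following conditions:
\begin{itemize}
\item all $\chi_h$ have the same coefficients of $1,\xi,\dots,\xi^{t-1}$, and there are no other coincidences among their coefficients;
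\item all $g_h$ have the same top coefficients, and there are no other coincidences among their coefficients.
\end{itemize}
Each family needs at most $\sum_h(2N-h+1)=\frac32N(N+1)\le d$ basis vectors. Consider the space
\[
T_h=\{(U,V,W)\in\mathcal P_h\times\mathcal P_{h'}\times\mathcal P_{h'+r}\ :\ c_hU=V+\xi^tW\}.
\]
Both $c_hU$ and $\xi^tW$ have the degree bound $2N-h'+(t-r)$, and multiplication by $c_h$ does not change the $t-r$ highest coefficients. Hence the projection $(U,V)$ identifies $T_h$ with the pairs such that $U\equiv V\pmod{\xi^t}$. Likewise, $(U,W)$ identifies $T_h$ with the pairs that have equal top coefficients. It follows that the $d$ components of each of the triples
\[
\big(\chi_h,\ \chi_{h'},\ \xi^{-t}(c_h\chi_h-\chi_{h'})\big),\qquad
\big(g_h,\ c_hg_h-\xi^tg_{h'+r},\ g_{h'+r}\big)
\]
span $T_h$. Two spanning $d$-tuples of one vector space differ by an element of $\GL_d$. So there is $y_h\in\GL_d$ such that
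\begin{equation}\label{eq:yh}
y_h\chi_h=g_h,\qquad y_h\chi_{h'}=c_hg_h-\xi^tg_{h'+r}.
\end{equation}
Let $Y=(y_0,\dots,y_{N-1})$. Since $\chi_{h'}=y_{h'}^{-1}g_{h'}$, relations \eqref{eq:yh} give
\begin{equation}\label{eq:g}
c\,g_{h+s}=\xi^tg_{h+r}+a_hg_h\quad(0\le h<t),\qquad
g_h=\xi^tg_{h+t}+b_hg_{h+t-r}\quad(0\le h<s).
\end{equation}

\step{An expansion}
Define power series $v_J\in\CC^d[[\xi]]$ by $v_J=\chi_J$ for $0\le J<s$ and $v_{J+s}=c^{-1}v_J$. All of them are congruent to $\chi_0$ modulo $\xi^t$. Write $\varphi_h^{(k)}=\sum_e\varphi^{(k)}_{h,e}z^e$ at the point $Y$. We claim that
\begin{equation}\label{eq:exp}
\sum_{e\ge0}\varphi^{(k)}_{h,e}\,\xi^{te}\,v_{h+(t-r)k+re}=g_h,\qquad 0\le h<N,\quad k\ge0 .
\end{equation}
Denote the left-hand side by $\sigma_h^{(k)}$. The three lines of \eqref{eq:phirec} give, in the respective ranges of $h$,
\[
\sigma^{(0)}_h=y_h\chi_h,\qquad
c\,\sigma^{(k)}_{h+s}=\xi^t\sigma^{(k)}_{h+r}+a_h\sigma^{(k)}_h,\qquad
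\sigma^{(k+1)}_h=\xi^t\sigma^{(k)}_{h+t}+b_h\sigma^{(k)}_{h+t-r}.
\]
So \eqref{eq:exp} follows by induction from \eqref{eq:yh} and \eqref{eq:g}. Now take $h=h_i$, $k=k_i$, and $j=e+i-k_i$. By \eqref{eq:ki} and \eqref{eq:Theta},
\begin{equation}\label{eq:rows}
\sum_{j\ge0}\vartheta_{ij}\,\xi^{tj}\,v_{\rho+rj}=\xi^{t(i-k_i)}g_{h_i}.
\end{equation}
The right-hand side is a polynomial of degree at most $t(i-k_i)+2N-h_i=(t-r)i+2N-\rho$.

\step{The kernel}
Let $M=\rho+rn$. Form the matrix $C$ of size $(n+1)d\times(n+1)t$ whose $j$-th block row lists the coefficients of $1,\xi,\dots,\xi^{(n+1)t-1}$ in $\xi^{tj}v_{\rho+rj}$. It is block upper triangular, and each diagonal block consists of the first $t$ coefficients of $\chi_0$. Hence its columns are linearly independent.

The terms of \eqref{eq:rows} with $j>n$ do not contribute to these powers of $\xi$. So all columns of $\Theta_M(Y)\,C$ after the first $(t-r)n+2N+1$ are zero. Therefore
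\[
\dim\ker\Theta_M(Y)\ge(n+1)t-(t-r)n-2N-1=M-2N+(t-1-\rho)>M-2N.\qedhere
\]
\end{proof}

\subsection{Determinants and kernels}\label{sec:pencil}
Klep and Vol\v{c}i\v{c} \cite{KV15} and Helton, Klep, and Vol\v{c}i\v{c} \cite{HKV17}, \cite{HKV19} showed that the singular matrix tuples of a linear pencil determine its irreducible blocks. The next lemma is a variant of their results for Laurent polynomials. We include a direct proof.

\begin{lem}\label{lem:pencil}
Let $P_1,P_2,\dots$ and $Q_1,Q_2,\dots$ be two finite families of square matrices over $\mathfrak L$, and let $d\ge1$. Suppose that
\[
\prod_i\det P_i=\prod_j\det Q_j\qquad\text{on }\GL_{de}^N\text{ for all }e\ge1 .
\]
Suppose also that on $\GL_d^N$ these products are not identically zero and $\det Q_1$ is irreducible. Then there is an index $i$ such that $\det Q_1$ divides $\det P_i$ on $\GL_d^N$ and
\[
\dim\ker Q_1(Y)\le\dim\ker P_i(Y)\qquad\text{for all }Y\in\GL_d^N.
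\]
\end{lem}

\begin{proof}
We pass to linear pencils and compare their composition factors.

\step{Linearization}
We use Higman's trick. Suppose that an entry of a matrix has the form $f+f'u^{-1}f''$ with $u\in\{1,y_0,\dots,y_{N-1}\}$. Replace it by $f$ and append a row and a column. Put $f'$ at the end of the row of that entry, $-f''$ at the end of its column, $u$ in the new corner, and zeros elsewhere. The old matrix is the Schur complement of $u$ in the new one. So dimensions of kernels are unchanged, and the determinant is multiplied by $\det u$.

Steps with $u=1$ shorten all words to length at most one, and steps with $u=y_h$ then remove the inverse letters. We may thus assume that every matrix is a pencil, that is, affine linear in $y_0,\dots,y_{N-1}$. To restore the equality of the two products, we add some $1\times1$ pencils $(y_h)$ to the families. The equality then holds for all matrices of size $de$, invertible or not.

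\step{Composition factors}
Fix $Y^0\in\GL_d^N$ at which all the determinants are non-zero. Let $x_1,\dots,x_{Nd^2}$ be the entries of $Y-Y^0$, and normalize each pencil $L$ to $L(Y^0)^{-1}L(Y)$. Write the direct sums of the normalized pencils in the two families as $I-\sum A_\nu x_\nu$ and $I-\sum B_\nu x_\nu$. Substituting $e\times e$ matrices $X_\nu$ for the $x_\nu$ amounts to evaluating the original pencils at matrices of size $de$. Hence
\[
\det\Big(I-\sum A_\nu\otimes X_\nu\Big)=\det\Big(I-\sum B_\nu\otimes X_\nu\Big).
\]
The terms of degree $k\ge1$ in the logarithms give
\[
\sum_{|w|=k}\big(\tr w(A)-\tr w(B)\big)\tr w(X)=0,
\]
where $w$ runs over words of length $k$. Given a word $w=\nu_1\cdots\nu_k$, take $e=k$ and $X_\nu=\sum_{i:\,\nu_i=\nu}E_{i,i+1}$, with indices modulo $k$. Only the cyclic shifts of $w$ contribute to the sum, and we get $\tr w(A)=\tr w(B)$.

Pad the smaller of the tuples $A$, $B$ with zeros. They then define modules over a free algebra with equal characters. In characteristic zero such modules have the same composition factors. Consequently, each normalized pencil is conjugate to a block triangular one, in such a way that the non-constant diagonal blocks in the two families agree up to conjugation.

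\step{Kernels}
Since $\det Q_1$ is irreducible, exactly one diagonal block $H$ of the pencil of $Q_1$ has a determinant that is not a unit. The other blocks are invertible everywhere on $\GL_d^N$. Thus $\det H$ equals $\det Q_1$ up to a unit, and $\dim\ker Q_1(Y)=\dim\ker H(Y)$.

The block $H$ also occurs in the other family. It cannot occur in an added pencil $(y_h)$, whose determinant is a unit, so it occurs in the pencil of some $P_i$. Finally, the corank of a block triangular matrix is at least the corank of any of its diagonal blocks.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:no}]
We may assume that $M>2N$. Suppose that the right-hand side in Definition \ref{def:rep} is defined at a tuple of size $d_1$. Taking direct sums, we see that it is defined at generic tuples of every size divisible by $d_1$. Put $d=2N^2d_1$.

By Theorem \ref{thm:tau}(a), $\det y_M=\det\Theta_M/\det\Theta_{M-r}$. Take determinants in the Laurent representation, use \eqref{eq:schur}, and clear denominators. For all sizes divisible by $d$ we obtain
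\[
\det\Theta_{M-r}\,\prod_i\det P_i=\det\Theta_M\,\prod_j\det Q_j,
\]
where the $P_i$ and $Q_j$ have order at most $K$. No factor vanishes identically, because the representation is generically defined and $y_M$ is generically invertible.

By Theorem \ref{thm:tau}(c), $\det\Theta_M$ is irreducible and does not divide $\det\Theta_{M-r}$. Lemma \ref{lem:pencil} therefore provides an index $i$ with
\[
\dim\ker\Theta_M(Y)\le\dim\ker P_i(Y)\le Kd\qquad\text{for all }Y\in\GL_d^N .
\]
Take for $Y$ the direct sum of $d_1$ copies of the tuple from Proposition \ref{prop:kernel}. This gives $d_1(M-2N)<2N^2d_1K$.
\end{proof}

\begin{rem}
One might try to save the Laurent property by also inverting the differences $D_h=y_{h+N-r}-y_h$, $0\le h<r$, which play the role of the coefficients $\beta$ in \eqref{eq:GR}. Theorem \ref{thm:no} remains true for this larger algebra. One works on the open subset of $\GL_d^N$ where the $D_h$ are invertible and allows $u=D_h$ in the linearization. The points \eqref{eq:test} lie in this subset, since $1-\kappa\ne0$.

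The tuple in Proposition \ref{prop:kernel} can be chosen there as well. Indeed, $(h+N-r)'=h'$ for $h<r$, so \eqref{eq:yh} prescribes $D_h$ only on the coefficients of $\chi_{h'}$, namely by $D_h\chi_{h'}=c\,g_{h+N-r}-g_h$. The prescribed images are linearly independent, because each contains its own non-top coefficient of $g_h$. Hence a generic solution of the linear system \eqref{eq:yh} has all $y_h$ and $D_h$ invertible.
\end{rem}

\section{Discussion}

Each level of the scheme in the Introduction now has a Lax pair and a general quasideterminant solution. Another question of \cite{BRRS24}, on the continuous limits of the hierarchies \eqref{eq:qPI} and \eqref{eq:qPII}, is not treated here. The pairs \eqref{eq:pair2} make it possible to study these limits at the level of the linear problem.

We have not tried to optimize the constants in Theorem \ref{thm:no}, and the first index at which the Laurent property fails is unknown to us even for Somos-$4$. The theorem concerns free initial data, so it does not exclude a Laurent property under additional commutation relations, such as those of a quantum torus. It would be interesting to describe the relations under which $\Theta_M$ can be reduced to a $1\times1$ matrix.

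\begin{thebibliography}{GGRW05}

\bibitem[Bob25]{Bob25} I. Bobrova. On a non-commutative sixth $q$-Painlev\'e system: from discrete system to surface theory. arXiv:2507.22466.

\bibitem[Bob26a]{Bob26a} I. Bobrova. A non-commutative discrete first Painlev\'e hierarchy: the Lax pair approach. arXiv:2605.29722.

\bibitem[Bob26b]{Bob26b} I. Bobrova. A non-commutative sixth $q$-Painlev\'e hierarchy. arXiv:2612.10797.

\bibitem[BR11]{BR11} A. Berenstein and V. Retakh. A short proof of Kontsevich's cluster conjecture. \emph{C. R. Math. Acad. Sci. Paris}, 349:119--122, 2011.

\bibitem[BRRS24]{BRRS24} I. Bobrova, V. Retakh, V. Rubtsov, and G. Sharygin. Non-Abelian discrete Toda chains and related lattices. arXiv:2311.11124.

\bibitem[DF10]{DF10} P. Di Francesco. The solution of the $A_r$ $T$-system for arbitrary boundary. arXiv:1002.4427.

\bibitem[DF14]{DF14} P. Di Francesco. The non-commutative $A_1$ $T$-system and its positive Laurent property. arXiv:1402.2851.

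\bibitem[DFK10]{DFK10} P. Di Francesco and R. Kedem. Noncommutative integrability, paths and quasi-determinants. arXiv:1006.4774.

\bibitem[Dol13]{Dol13} A. Doliwa. Non-commutative $q$-Painlev\'e VI equation. arXiv:1310.6890.

\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky. The Laurent phenomenon. \emph{Adv. Appl. Math.}, 28:119--144, 2002.

\bibitem[GGRW05]{GGRW05} I. Gelfand, S. Gelfand, V. Retakh, and R. L. Wilson. Quasideterminants. \emph{Adv. Math.}, 193:56--141, 2005.

\bibitem[HI14]{HI14} A. N. W. Hone and R. Inoue. Discrete Painlev\'e equations from Y-systems. arXiv:1405.5379.

\bibitem[HKV17]{HKV17} J. W. Helton, I. Klep, and J. Vol\v{c}i\v{c}. Geometry of free loci and factorization of noncommutative polynomials. arXiv:1708.05378.

\bibitem[HKV19]{HKV19} J. W. Helton, I. Klep, and J. Vol\v{c}i\v{c}. Factorization of noncommutative polynomials and Nullstellens\"atze for the free algebra. arXiv:1907.04328.

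\bibitem[HKW17]{HKW17} A. N. W. Hone, T. E. Kouloukas, and C. Ward. On reductions of the Hirota--Miwa equation. \emph{SIGMA}, 13:057, 2017.

\bibitem[KMMT14]{KMMT14} M. Kanki, J. Mada, T. Mase, and T. Tokihiro. Irreducibility and co-primeness as an integrability criterion for discrete equations. \emph{J. Phys. A}, 47:465204, 2014.

\bibitem[KV15]{KV15} I. Klep and J. Vol\v{c}i\v{c}. Free loci of matrix pencils and domains of noncommutative rational functions. arXiv:1512.02648.

\bibitem[Mur09]{Mur09} M. Murata. Lax forms of the $q$-Painlev\'e equations. \emph{J. Phys. A}, 42:115201, 2009.

\bibitem[Nim06]{Nim06} J. J. C. Nimmo. On a non-Abelian Hirota--Miwa equation. \emph{J. Phys. A}, 39:5053--5065, 2006.

\bibitem[OKQ13]{OKQ13} C. M. Ormerod, P. H. van der Kamp, and G. R. W. Quispel. Discrete Painlev\'e equations and their Lax pairs as reductions of integrable lattice equations. \emph{J. Phys. A}, 46:095204, 2013.

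\bibitem[RR10]{RR10} V. Retakh and V. Rubtsov. Noncommutative Toda chains, Hankel quasideterminants and Painlev\'e II equation. arXiv:1007.4168.

\bibitem[Spe07]{Spe07} D. E. Speyer. Perfect matchings and the octahedron recurrence. \emph{J. Algebraic Combin.}, 25:309--348, 2007.

\end{thebibliography}

\end{document}
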